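\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\FCY}{\mathcal{FCY}}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\bfE}{{\mathbf E}}
\newcommand{\bfF}{{\mathbf F}}
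\newcommand{\bfK}{{\mathbf K}}
\newcommand{\bfL}{{\mathbf L}}
\newcommand{\bfN}{{\mathbf N}}
\newcommand{\Ktop}{{\mathbf K}^{\mathrm{top}}}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

\title{Vanishing lines for the $p$-chain spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of columns and of pages of the Davis-L\"uck $p$-chain
spectral sequence for an arbitrary discrete group, independently of the lengths
of its chains of subgroups. For finite isotropy and coefficients with transfers,
localized at a prime $\ell$, nothing survives beyond the sectional $\ell$-rank
or beyond the chromatic height. Both bounds are optimal. The rank bound extends
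to algebraic $K$- and $L$-theory over the virtually cyclic subgroups. For
topological $K$-theory at most two columns survive, integrally. This gives exact
sequences for $K_*(C^*_r(G))$ for every group $G$ satisfying the Baum-Connes
Conjecture.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In \cite{DL03} Davis and L\"uck constructed the $p$-chain spectral sequence. Let
$G$ be a discrete group and $\calf$ a family of subgroups, closed under
conjugation and passage to subgroups. For a contravariant space $X$ and a
covariant spectrum $\bfE$ over the orbit category $\Or(G,\calf)$ it reads
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{\sigma}\pi_q\bigl((X(G/H_p)_+\wedge\bfE(G/H_0))_{hG_\sigma/H_0}\bigr)
~\Longrightarrow~H^{\Or(G,\calf)}_{p+q}(X;\bfE).
\end{equation}
Here $\sigma=(H_0<\dots<H_p)$ runs through the conjugacy classes of chains in
$\calf$, and $G_\sigma$ is the intersection of the normalizers $N\!H_i$. The
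main cases are topological $K$-theory $\Ktop$ over the family $\FIN$ of finite
subgroups, and non-connective algebraic $K$-theory $\bfK_R$ and $L$-theory
$\bfL_R=\bfL_R^{\langle-\infty\rangle}$ over the family $\VC$ of virtually
cyclic subgroups. For the point $X=\star$ the abutment is then the source of the
Baum-Connes or Farrell-Jones assembly map.

The computations in \cite[Theorem 4.1]{DL03} assume that every non-trivial
finite subgroup lies in a unique maximal one, which is self-normalizing. This
permits a reduction to chains with $p\le1$. In general chains are arbitrarily
long; for $\VC$ this happens as soon as $G$ has an element of infinite order. We
show that the contributions of long chains cancel.

For a prime $\ell$, the \emph{sectional rank} $s_\ell(\calf)$ is the supremum of
the integers $r$ such that a member of $\calf$ maps onto $(\zz/\ell)^r$. We say
that $\bfE$ has \emph{height $\le n$ at $\ell$} if all spectra
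$\bfE(G/H)_{(\ell)}$ are $L_n^f$-local \cite{Miller}; this holds if they are
local with respect to the Johnson-Wilson theory $E(n)$. We say that $\bfE$
\emph{has transfers} if it extends to a spectral Mackey functor (Definition
\ref{def:transfers}). The three theories above do.

\begin{theorem}\label{the:A}
Let $G$ be any group, let $\calf\subseteq\FIN$, and suppose that $\bfE$ has
transfers. For every $X$ the following holds after localizing \eqref{eq:ss} at
$\ell$.
\begin{enumerate}
\item $E^2_{p,q}=0$ for $p>s_\ell(\calf)$;
\item If $\bfE$ has height $\le n$ at $\ell$, then $E^{n+2}=E^\infty$, and
$E^{n+2}_{p,q}=0$ for $p>n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{the:B}
Let $G$ be any group and let $X$ be arbitrary.
\begin{enumerate}
\item For real or complex $\Ktop$ and $\calf\subseteq\FIN$, and for
$\bfL_R[1/2]$ and $\calf\subseteq\VC$, we have $E^3=E^\infty$, and $E^3_{p,q}=0$
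for $p>1$;
\item For $\Ktop$ and the family $\FCY$ of finite cyclic subgroups,
$E^2_{p,q}=0$ for $p>1$. If $G$ satisfies the Baum-Connes Conjecture, the case
$X=\star$ gives exact sequences
$$0\to E^2_{0,q}\to K_q(C^*_r(G))\to E^2_{1,q-1}\to0;$$
\item Let $\calf\subseteq\VC$ and $s=s_\ell(\calf)<\infty$. Let $\bfE$ be
$\bfK_R$ for any ring $R$, or $\bfL_R$ for a ring with involution such that, for
each virtually cyclic group $V$, $K_{-i}(RV)=0$ for large $i$. After localizing
at $\ell$ we have $E^{s+2}=E^\infty$, and $E^{s+2}_{p,q}=0$ for $p>s$.
\end{enumerate}
\end{theorem}

The condition on $R$ in (c) holds for $\zz$ (see \cite[Section 2.2]{LR}). Note
that $s_\ell(\VC)\le s_\ell(\FIN)+2$, since an infinite virtually cyclic group
maps with finite kernel onto $\zz$ or $\zz/2*\zz/2$. Theorem \ref{the:les} turns
(b) into an explicit long exact sequence at each prime. It is a version for all
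groups of the first sequence in \cite[Theorem 4.1(a)]{DL03}.

The vanishing lines cannot be lowered.

\begin{theorem}\label{the:C}
Let $\ell$ be a prime and $r,n\ge1$. Each of the following occurs in the
localization of \eqref{eq:ss} at $\ell$, for $X=\star$, $\calf=\FIN$ and some
group $G$ acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
\begin{enumerate}
\item $s_\ell(\FIN)=r$ and $E^\infty_{r,*}\ne0$. Here $\bfE$ can be $\bfK_\ff$
for any finite field $\ff$ with $|\ff|\equiv1\bmod\ell$, and also $\bfL_\zz$ if
$\ell=2$;
\item $\bfE$ has transfers and height $\le n$, $E^\infty_{n,*}\ne0$ and
$d^{n+1}\ne0$. For $n=1$ one can take complex $\Ktop$.
\end{enumerate}
\end{theorem}

We treat homology only, and we do not know whether the page $s+2$ in Theorem
\ref{the:B}(c) is optimal.

The closest earlier results for arbitrary groups are L\"uck's equivariant Chern
characters \cite{L1,L2} and the rational splitting of proper $G$-spectra in
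\cite[Corollary 2.3.6]{DHLPS}. They require the orders of the finite subgroups
to be invertible, and correspond to the cases $n=0$ and $s_\ell=0$. The integral
induction theorems of Matthey-Mislin \cite{MM} and Bartels-L\"uck \cite{BL}
shrink the family but leave chains of unbounded length. Our proof of the rank
bound uses Dress induction \cite{Dress} and a block decomposition modelled on
Th\'evenaz-Webb \cite{TW}. It also uses transfer and contraction arguments for
subgroup complexes that are familiar for finite groups \cite{KT,Webb,Grodal}.
The splitting behind the height bound is due to Glasman \cite{Glasman} for
finite groups and $K(n)$-local coefficients. Heuts and Patchkoria \cite{HP}
apply the underlying Tate vanishing to duality for infinite groups.

Section 1 fixes notation and introduces the length of a coefficient spectrum.
Theorems \ref{the:A}, \ref{the:B} and \ref{the:C} are proved in Sections 2, 3
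and 4 respectively.

\medskip
\begin{tabular}{ll}
0. & Introduction\\
1. & Review of the $p$-Chain Spectral Sequence and Transfers\\
2. & The Vanishing Lines\\
3. & Assembly Maps\\
4. & Examples\\
 & References
\end{tabular}

\section{Review of the $p$-Chain Spectral Sequence and Transfers}

We work in the $\infty$-category of spectra. We allow $X$ to be a contravariant
$\Or(G,\calf)$-spectrum, and replace a space $X$ by $\Sigma^\infty X_+$. A
$G$-$CW$-complex stands for its fixed point functor. We write $X(H)$ and
$\bfE(H)$ for the values at $G/H$, put $W\!H=N\!H/H$, and let $H_*(X;\bfE)$ be
the homotopy groups of the derived tensor product over the orbit category.

For a set $\pi$ of primes write $L\le_\pi H$ if $L\le H$ contains a normal
subgroup of $H$ whose index is finite and involves only primes in $\pi$. This
relation is transitive. If $L\le K\le H$ and $L\le_\pi H$, then
$L\le_\pi K\le_\pi H$. The subgroups $L\le_\pi H$ are closed under finite
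intersections. Let $\calo^\pi\subseteq\Or(G,\calf)$ be the subcategory of maps
$f$ with $G_x\le_\pi G_{f(x)}$ for all $x$. For $\pi=\{\ell\}$ we write
$\le_\ell$ and $\calo^\ell$.

Define
$$X^{[p]}(H)=\bigvee_{H\le H_0<\dots<H_p}X(H_p).$$
Sorting the chains into conjugacy classes gives
\begin{equation}\label{eq:layer}
X^{[p]}=\bigvee_\sigma\bigl(X(H_p)\wedge\mor(?,G/H_0)_+\bigr)_{hG_\sigma/H_0}.
\end{equation}
Omitting members of a chain makes $X^{[\bullet]}$ a semi-simplicial object
augmented to $X$. Let $X_p$ be the $p$-skeleton of its realization, with
$X_{-1}=0$. This is the filtration of \cite[Section 2]{DL03}. Indeed, a string
of maps of orbits starting at $G/H$ is determined up to unique isomorphism under
$G/H$ by the isotropy groups of the images of $1H$. By \eqref{eq:layer} the
associated spectral sequence is \eqref{eq:ss}. The construction works in the
same way over $\calo^\pi$, using only inclusions $\le_\pi$. For fixed $q$ we
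denote the complex $E^1_{*,q}$ over $\calo^\pi$ by $C^\pi_*(X,\bfE)$.

Call a map $X\to Y$ a \emph{ghost} if each $X(H)\to Y(H)$ is null as a map of
spectra with $W\!H$-action, that is, of functors on $BW\!H$. Call a functor
\emph{induced} if it is a left Kan extension from the subcategory of
isomorphisms. The next two lemmas are standard arguments with ghosts; compare
\cite{Christensen}.

\begin{lemma}\label{lem:ghost}
The maps $X/X_p\to X/X_{p+1}$ for $p\ge-1$ are ghosts. Every composite of $n+1$
ghosts with source $X$ is null on $X_n$.
\end{lemma}

\begin{proof}
Attach to $X_p(H)$ only those $(p+1)$-simplices for which $H_0=H$, and call the
result $X'$. Apart from the vertex $H$, the simplices of $X'$ cancel in pairs
$\sigma$, $(H<\sigma)$. So $X'\to X(H)$ is an equivalence, and the first map
factors equivariantly through $X(H)/X'=0$.

By \eqref{eq:layer} the functor $X_k/X_{k-1}=\Sigma^kX^{[k]}$ is induced. By
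adjunction, any map out of it becomes null after composition with a ghost.
Inductively, the composite of the first $k+1$ ghosts is null on $X_k$.
\end{proof}

\begin{definition}
The covariant spectrum $\bfE$ has \emph{length $\le n$} if
$H_*(X_n;\bfE)\to H_*(X;\bfE)$ is onto for every contravariant spectrum $X$.
Equivalently, $E^\infty_{p,*}=0$ for all $p>n$ and all $X$.
\end{definition}

\begin{lemma}\label{lem:length}
\begin{enumerate}
\item $\bfE$ has length $\le n$ if and only if every composite of $n+1$ ghosts
induces zero on $H_*(-;\bfE)$. In this case $E^{n+2}=E^\infty$ for every $X$;
\item Induced spectra have length $0$. Left Kan extension to a larger family
does not increase the length;
\item If $\bfE'\to\bfE\to\bfE''$ is a cofiber sequence whose outer terms have
lengths $\le a$ and $\le b$, then $\bfE$ has length $\le a+b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equivalence follows from Lemma \ref{lem:ghost}. If it holds, then
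$X/X_p\to X/X_{p+n+1}$ is zero in homology. So a class in $H_*(X_p;\bfE)$ which
dies in $X$ already dies in $X_{p+n+1}$. Hence $d^r=0$ for $r\ge n+2$.

(b) For induced $\bfE$ the group $H_*(X;\bfE)$ depends only on the spectra
$X(H)$ with their $W\!H$-actions. For the second claim use
$H_*(X;j_!\bfE)=H_*(j^*X;\bfE)$ and the fact that restriction $j^*$ preserves
ghosts.

(c) After $b+1$ ghosts a class lifts to $H_*(-;\bfE')$, and $a+1$ further ghosts
kill the lift.
\end{proof}

Finite disjoint unions of objects of $\calo^\pi$ form a category with pullbacks.
Let $\cals^\pi(G,\calf)$ be its $(2,1)$-category of spans
$S\leftarrow U\to T$. This makes sense whenever $\calf$ is closed under
conjugation and passage to subgroups $L\le_\pi H$. A functor on it is
\emph{additive} if it takes disjoint unions to sums.

\begin{definition}[compare \cite{Barwick}]\label{def:transfers}
$\bfE$ \emph{has transfers} if, for $\pi$ the set of all primes, its restriction
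to $\calo^\pi$ extends to an additive functor on $\cals^\pi(G,\calf)$.
\end{definition}

Such an extension restricts to smaller $\pi$ and to subgroups of $G$. On
homotopy groups it gives maps $\ind$ and $\res$ for inclusions of finite index,
which satisfy the double coset formula.

\begin{example}\label{exa:K}
For a $G$-set $S$ let $\cala(S)$ be the following additive category. An object
is a free $G$-set $B$ with finitely many orbits and a $G$-map $B\to S$. A
morphism is an $RG$-map $RB\to RB'$ preserving the grading by $S$. If $R$ has an
involution, conjugate transposition is an involution on $\cala(S)$. For $R=\rr$
or $\mathbb C$ and finite isotropy we get a $C^*$-category. The category
$\cala(S)$ is naturally equivalent to the additive completion of the linearized
transport groupoid of $S$. So its $K$- and $L$-theory spectra are the
coefficient spectra of \cite{DL98,DL03}.

A span $S\leftarrow U\to T$ whose left map has finite fibers acts by
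$B\mapsto B\times_SU$. This is a pseudofunctor. Its structure isomorphisms come
from bijections of bases, and so are unitary. A functor which inverts (unitary)
equivalences of categories descends to the $(2,1)$-category with (unitary)
natural isomorphisms as $2$-cells \cite[Proposition 1.3.4.7]{HA}. Hence $\bfK_R$
and $\bfL_R$ have transfers, and so does $\Ktop$ for $\calf\subseteq\FIN$.
\end{example}

\begin{lemma}\label{lem:kan}
Let $\bfE$ be additive on $\cals^\pi(G,\calf)$, and let $\calu\subseteq\calf$ be
closed under conjugation and passage to subgroups $L\le_\pi H$. There are maps
$\bfE_\calu\to\bfE\to\bfE^\calu$ of additive functors on $\cals^\pi(G,\calf)$
whose values at $H$ are the induction and restriction maps
$$\hocolim_{H/L}\bfE(L)\to\bfE(H)\to\holim_{H/L}\bfE(L).$$
Here $H/L$ ranges over the category of $H$-orbits with $L\in\calu$ and
$L\le_\pi H$. In particular both maps are equivalences for $H\in\calu$.
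\end{lemma}

\begin{proof}
Take the left and right Kan extensions from the full subcategory
$\cals^\pi(G,\calu)$. In the comma category computing the left extension at $T$,
the inclusion of the spans $U=U\to T$ has a left adjoint, which forgets the left
map of $S\leftarrow U\to T$. So this inclusion is cofinal. By additivity we may
further restrict to transitive $U$. The right extension is dual. The resulting
formulas show that both extensions are additive.
\end{proof}

\section{The Vanishing Lines}

Fix a prime $\ell$. Localization commutes with the construction of the spectral
sequence, so in this section $\bfE$ is $\ell$-local. We begin with
$\calo^\ell$, where transfers are not needed.

\begin{lemma}\label{lem:ell}
For all $X$ and $\bfF$ over $\calo^\ell$ we have $H_p(C^\ell_*(X,\bfF))=0$ for
$p>s_\ell(\calf)$.
\end{lemma}

\begin{proof}
Filter the complex by the index $[H_p:H_0]$. The filtration is exhaustive and
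bounded below, and the first and last faces lower it. So the associated graded
complex is a sum over conjugacy classes of pairs $H\le_\ell K$ of end terms. A
summand with $H=K$ lies in degree $0$. For $H<K$ the summand is, up to a shift
by two, the augmented Bredon chain complex of the open interval $(H,K)$ of
subgroups. The acting group is $(N\!H\cap N\!K)/H$, and the coefficient at a
stabilizer $\Lambda/H$ is $\pi_q((X(K)\wedge\bfF(H))_{h\Lambda/H})$.

The quotient of $K$ by the normal core of $H$ is a finite $\ell$-group. Let
$\Phi\le K$ be the preimage of its Frattini subgroup. If $\Phi\not\le H$, then
$L\le L\Phi\ge H\Phi$ contracts $(H,K)$ equivariantly, and the summand is
acyclic. If $\Phi\le H$, then $H$ is normal and $K/H\cong(\zz/\ell)^r$ with
$r\le s_\ell(\calf)$. In this case every chain from $H$ to $K$ has $p\le r$.
\end{proof}

We now reduce from $\calo^\pi$ to $\calo^\ell$. Through Proposition
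\ref{pro:reduction} we assume that $\bfE$ has transfers, that $\ell\in\pi$ and
$\calf\subseteq\VC$, and that $\pi$ is finite or $\calf\subseteq\FIN$.

For $H\in\calf$ let $\widehat H$ be its pro-$\pi$ completion. The subgroups
$L\le_\pi H$ correspond to the open subgroups $\widehat L$ of $\widehat H$.
Write $O^\ell$ for the smallest closed normal subgroup with pro-$\ell$ quotient.
For $L\le K\le H$ with $L\le_\pi H$, we have $L\le_\ell K$ if and only if
$O^\ell\widehat L=O^\ell\widehat K$.

\begin{lemma}\label{lem:frattini}
Each $H\in\calf$ has a normal subgroup $M\le_\pi H$ such that, for
$L\le_\pi H$, we have $L\le_\ell H$ if and only if $LM\le_\ell H$.
\end{lemma}

\begin{proof}
Put $Q=O^\ell\widehat H$. Its Frattini subgroup $\Phi(Q)$ is open in $Q$. This
is clear for finite $H$. Otherwise $Q$ has an open normal procyclic subgroup
$C$, and $\Phi(C)\le\Phi(Q)$ is open because $\pi$ is finite. Choose $M$ with
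$\widehat M\cap Q\le\Phi(Q)$. If $LM\le_\ell H$, then $O^\ell\widehat L\le Q$
has the same image in $H/M$ as $Q$. So $Q=O^\ell\widehat L\cdot\Phi(Q)$, and
therefore $Q=O^\ell\widehat L$. The converse is clear.
\end{proof}

Call $H,K\in\calf$ equivalent if $H\cap K\le_\ell H$ and $H\cap K\le_\ell K$,
and call the equivalence classes \emph{blocks}. The stabilizer $G_\beta$ of a
block $\beta$ contains all members of $\beta$. The category $\calo^\ell$ is
equivalent to the disjoint union of the categories $\Or(G_\beta,\beta)$, one for
each conjugacy class of blocks.

\begin{lemma}\label{lem:theta}
The restriction of $\bfE$ to $\cals^\ell(G,\calf)$ has a direct summand
$\Theta\bfE$ with the following properties. Let $\theta_H$ be the projection of
$\pi_*\bfE(H)$ onto $\pi_*\Theta\bfE(H)$, and let $L$ range over the subgroups
with $L\le_\pi H$ and $L\not\le_\ell H$. Then $\res^H_L\theta_H=0$ and
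$\theta_H\ind_L^H=0$. Moreover $1-\theta_H$ is a finite $\zz_{(\ell)}$-linear
combination of the maps $\ind_L^H\res^H_L$.
\end{lemma}

\begin{proof}
We treat one block $\beta$ from each conjugacy class. Let $\calg$ consist of all
$L$ with $L\le_\pi H$ for some $H\in\beta$, and put $\calu=\calg-\beta$. Apply
Lemma \ref{lem:kan} to $\cals^\pi(G_\beta,\calg)$. We claim that
$\bfE_\calu\to\bfE^\calu$ is an equivalence.

It suffices to check this at $H\in\beta$. Choose $M$ as in Lemma
\ref{lem:frattini}. Let $U$ be the disjoint union of the sets $H/L$ with
$M\le L\not\le_\ell H$. A subgroup $L\le_\pi H$ lies in $\calu$ exactly if it
fixes a point of $U$. So $\bfE_\calu(H)$ and $\bfE^\calu(H)$ are the realization
and the totalization of $\bfE(G\times_HU^{\bullet+1})$, formed with induction
and restriction respectively.

We use two results of Dress for a finite group \cite{Dress}. First, every
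conjugation invariant function from subgroups $L$ to $\{0,1\}$ which depends
only on $O^\ell L$ is the mark function of an idempotent in the $\ell$-local
Burnside ring. Second, if the unit of a Green functor is induced from $U$, then
both augmented complexes associated to $U^{\bullet+1}$ are exact for each of its
modules.

Take the idempotent $e\in A(H/M)_{(\ell)}$ with mark $1$ precisely on the groups
$L/M$ with $L\in\calu$. It is induced from $U$ and restricts to $1$ on $U$. Thus
the Mackey functor $(1-e)\pi_q\bfE$ vanishes on all $U^{k+1}$, and the second
result applies to $e\pi_q\bfE$. Hence both $\pi_q\bfE_\calu(H)$ and
$\pi_q\bfE^\calu(H)$ are identified with $e\pi_q\bfE(H)$, which proves the
claim.

Define $\Theta\bfE$ on $\beta$ as the fiber of $\bfE\to\bfE^\calu$. It is a
complement of $\bfE_\calu$. We have $\theta_H=1-e$, and the stated properties
follow.
\end{proof}

Consider the following nilpotence condition. It is vacuous for
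$\calf\subseteq\FIN$.
\begin{itemize}
\item[(N)] If $V_0>V_1>\cdots$ is an infinite strictly descending sequence in
$\calf$ with finite indices, then each element of $\pi_*\bfE(V_0)$ restricts to
zero on some $V_i$.
\end{itemize}

\begin{proposition}\label{pro:reduction}
Suppose that $\bfE$ satisfies {\rm(N)}, and let $j\colon\calo^\ell\to\calo^\pi$
be the inclusion. Then $j_!\Theta\bfE\to\bfE$ is an equivalence over
$\calo^\pi$, and for every $X$
$$H_p(C^\pi_*(X,\bfE))\cong H_p(C^\ell_*(X,\Theta\bfE)).$$
\end{proposition}

\begin{proof}
\emph{Step 1: averaging.} Fix $H\in\calf$ and a block $\beta$ for which
$\calp=\{S\in\beta\mid S\le_\pi H\}$ is non-empty. The group
$Q=O^\ell\widehat S$ is the same for all $S\in\calp$. The subgroup
$H_\beta=H\cap G_\beta$ corresponds to the normalizer of $Q$ in $\widehat H$,
and $\calp$ corresponds to the set of open pro-$\ell$ subgroups of
$\widehat{H_\beta}/Q$. By Sylow's theorem the maximal elements of $\calp$ are
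conjugate in $H_\beta$, and have finite index prime to $\ell$ in it. Choose one
of them, $P=P_\beta$.

Let $\Lambda$ be a group with $H_\beta\le\Lambda\le G_\beta\cap N\!H$. Let $T$
be a $\Lambda$-set which, as an $H_\beta$-set, is a quotient of $H_\beta/P$.
Restriction and induction along the projections give natural maps of functors on
$\Or(\Lambda,\calp)$
\begin{equation}\label{eq:average}
\Theta\bfE(-)\to\Theta\bfE(T\times-)\to\Theta\bfE(-).
\end{equation}
Each $S\in\calp$ acts on $T$ through a finite $\ell$-group $\overline S$, and at
$S$ the composite is multiplication by $[T]\in A(\overline S)_{(\ell)}$. This
ring is local and $|T|$ is prime to $\ell$. So the composite
\eqref{eq:average} is an equivalence.

\emph{Step 2: the equivalence.} Let $I(H)$ be the image of
$\pi_*j_!\Theta\bfE(H)$ in $\pi_*\bfE(H)$. These images are preserved by
induction, and $I(H)$ contains the image of $\theta_H$. If $x\notin I(H)$, then
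by Lemma \ref{lem:theta} there is a proper subgroup $L\le_\pi H$ with
$\res^H_Lx\notin I(L)$. Repeating this contradicts (N). So the map is onto on
homotopy groups.

The spectrum $j_!\Theta\bfE(H)$ is the sum of the spectra
$\bfF_\beta=\hocolim_{\Or(H_\beta,\calp)}\Theta\bfE$, over the $H$-conjugacy
classes of blocks as in Step 1. Take homotopy colimits in \eqref{eq:average}
with $\Lambda=H_\beta$ and $T=H_\beta/P$. We obtain maps
$$\bfF_\beta\xrightarrow{t}\Theta\bfE(P)\xrightarrow{\iota}\bfF_\beta$$
whose composite is an equivalence. Here $\iota$ is the canonical map, and
$t\iota$ is given by the span $T\leftarrow T\times T\to T$. Thus every homotopy
class in $j_!\Theta\bfE(H)$ has the form $\sum_\beta\iota(y_\beta)$, and its
image in $\pi_*\bfE(H)$ is $x=\sum_\beta\ind_{P_\beta}^Hy_\beta$.

Expand $\theta_{P_\beta}\res^H_{P_\beta}x$ by the double coset formula. By Lemma
\ref{lem:theta} a double coset $P_\beta hP_{\beta'}$ contributes only if
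$P_\beta$ and $hP_{\beta'}h^{-1}$ lie in the same block. This means
$\beta'=\beta$ and $h\in H_\beta$. Therefore
$\theta_{P_\beta}\res^H_{P_\beta}x=t\iota(y_\beta)$. As $t$ is injective on
homotopy groups, $x=0$ implies $\iota(y_\beta)=0$ for all $\beta$.

\emph{Step 3: acyclicity.} Let $H\le\Gamma\le N\!H$, let $Z$ be a spectrum with
$\Gamma/H$-action, and put
$Y=(Z\wedge\mor_{\calo^\pi}(?,G/H)_+)_{h\Gamma/H}$. We claim that
$C^\ell_*(Y,\Theta\bfE)$ has no homology in positive degrees.

For $L\le_\pi H$ and $L\trianglelefteq\Lambda\le\Gamma$ put
$M(L,\Lambda)=\pi_q((Z\wedge\Theta\bfE(L))_{h\Lambda/L})$. This is covariant in
inclusions and conjugations of pairs. The complex splits over the
$\Gamma$-conjugacy classes of blocks. The summand of $\beta$ is
$\bigoplus_\tau M(S_0,\Gamma_\tau)$, where $\tau=(S_0<\dots<S_a)$ runs through
the chains in $\calp$ modulo $\Gamma_\beta=\Gamma\cap G_\beta$.

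Apply \eqref{eq:average} to $\Gamma_\beta$ and the set $T=\Gamma_\beta/N$ of
maximal elements of $\calp$, where $N=N_\Gamma(P)$. For $S\in\calp$ we have
$S\cap N=S\cap P$ by maximality of $P$. Sorting the pairs consisting of a chain
and a point of $T$ into orbits, we see that our summand is a retract of the
complex
$$\bigoplus_{\tau\bmod N}M(S_0\cap P,N_\tau).$$
Consider the order preserving $N$-maps $r(S)=S\cap P$ and $c(S)=P$ on $\calp$.
They satisfy $\mathrm{id}\ge r\le c$. Every chain occurring in $r(\tau)$, in
$c(\tau)$, or in the two prisms on $\tau$ is fixed by $N_\tau$, and its smallest
member contains $S_0\cap P$. So the usual formulas define chain maps and chain
homotopies $\mathrm{id}\simeq r_*\simeq c_*$ on this complex. Since $c_*$ is
zero in positive degrees, the claim follows.

\emph{Step 4: comparison.} Form $X^{[b]}$ over $\calo^\pi$, and consider the
double complex $D_{a,b}=C^\ell_a(X^{[b]},\Theta\bfE)$. Inserting $H$ at the
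bottom of a chain contracts the augmented complex $X^{[\bullet]}(H)\to X(H)$
equivariantly. So $D_{a,*}$ is a resolution of $C^\ell_a(X,\Theta\bfE)$.

By \eqref{eq:layer} and Step 3, the spectral sequence of $X^{[b]}$ and
$\Theta\bfE$ over $\calo^\ell$ is concentrated in column $0$ at $E^2$. So
$D_{*,b}$ is a resolution of
$$H^{\calo^\ell}_q(X^{[b]};\Theta\bfE)=H^{\calo^\pi}_q(X^{[b]};j_!\Theta\bfE).$$
By Step 2 this is $C^\pi_b(X,\bfE)$. Hence both complexes in the statement have
the homology of the total complex of $D$.
\end{proof}

The first case of the next result is Theorem \ref{the:A}(a).

\begin{theorem}\label{the:rank}
Let $\bfE$ be $\ell$-local with transfers. Suppose that $\calf\subseteq\FIN$, or
that $\calf\subseteq\VC$ and $\bfE$ satisfies {\rm(N)} and vanishes on finite
subgroups. Then $E^2_{p,q}=0$ for all $p>s_\ell(\calf)$ and all $X$.
\end{theorem}

\begin{proof}
An infinite subgroup of a virtually cyclic group has finite index. So in both
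cases only chains with finite indices contribute to $E^1$. Hence $E^1_{*,q}$ is
the directed union of the subcomplexes $C^\pi_*(X,\bfE)$ for finite sets $\pi$
containing $\ell$. Apply Proposition \ref{pro:reduction} and Lemma \ref{lem:ell}
to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:A}(b)]
Let $M_k$ be the fiber of $L_k^f\to L_{k-1}^f$, where $L_0^f$ is rationalization
and $L_{-1}^f=0$. These localizations are smashing, so $M_k$ is idempotent and
preserves colimits. Kuhn \cite{Kuhn} proved that the Tate construction for a
finite group acting on a $T(k)$-local spectrum is $T(k)$-acyclic. An
$L_k^f$-local spectrum differs from its $T(k)$-localization by an
$L_{k-1}^f$-local one, and these are closed under limits and colimits. Hence
$M_k$ takes the norm map $Z_{hW}\to Z^{hW}$ to an equivalence whenever $Z$ is
$L_k^f$-local and $W$ is finite. For $k=0$ this is elementary.

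The spectrum $\bfE$ is an iterated extension of $M_0\bfE,\dots,M_n\bfE$. By
Lemma \ref{lem:length} it suffices to show that a spectrum $\bfF=M_k\bfF$ with
transfers is induced.

Suppose that $\bfF$ vanishes on the subgroups of order $<m$. Apply Lemma
\ref{lem:kan} to the family $\calu$ of members of $\calf$ of order $\le m$. Then
$\bfF_\calu$ is induced from the orbits with isotropy of order $m$. At $H$ the
map $\bfF_\calu\to\bfF^\calu$ has the form
$$\bigvee_{(L)}\bfF(L)_{hW_HL}\to\prod_{(L')}\bfF(L')^{hW_HL'},$$
indexed by the $H$-conjugacy classes of subgroups of $H$ of order $m$. Its
components are given by the spans $H/L\leftarrow H/L\times H/L'\to H/L'$ with
their Weyl group actions. The orbits with isotropy of order $<m$ contribute
zero. If $L$ and $L'$ are not conjugate, there are no other orbits. If $L=L'$,
the other orbits are the graphs of the elements of $W_HL$, and they define the
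norm map.

So $\bfF_\calu\to\bfF\to M_k\bfF^\calu$ is an equivalence. This gives
$\bfF=\bfF_\calu\vee\bfF'$, where $\bfF'=M_k\bfF'$ has transfers and vanishes on
the subgroups of order $\le m$. Start with $m=1$ and iterate. At each finite
group $H$ the process ends after $|H|$ steps. Hence $\bfF$ is a sum of induced
spectra, and so is induced.
\end{proof}

\section{Assembly Maps}

\begin{proof}[Proof of Theorem \ref{the:B}(a) and (b)]
The values of $\Ktop$ are $KO$-modules. Those of $\bfL_R[1/2]$ are modules over
the symmetric $L$-spectrum of $\zz$ with $2$ inverted, which is $KO[1/2]$. So
both have height $\le1$ at every prime, and Theorem \ref{the:A}(b) gives (a) for
$\calf\subseteq\FIN$. The relative assembly map from $\FIN$ to $\VC$ is an
isomorphism for $\bfL_R[1/2]$ and all groups \cite[Section 2.2]{LR}. Applied to
the members of $\calf\subseteq\VC$, this says that $\bfL_R[1/2]$ is left Kan
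extended from $\calf\cap\FIN$. Lemma \ref{lem:length} now gives the rest of (a).

Since $s_\ell(\FCY)\le1$ for all $\ell$, the vanishing in (b) follows from
Theorem \ref{the:A}(a). The relative assembly map from $\FCY$ to $\FIN$ is an
isomorphism for real and complex $\Ktop$ and all groups \cite{MM},
\cite[Theorem 0.5]{BL}. This gives the exact sequence.
\end{proof}

In rank one the cancellation can be carried out explicitly. Suppose that
$\calf\subseteq\FIN$ and $s_\ell(\calf)\le1$. Let $\Lambda$ be the set of
conjugacy classes in $\calf$. Let $\Lambda'\subseteq\Lambda$ consist of the
classes of groups $H$ which have a normal subgroup $H'$ of index $\ell$; this
subgroup is unique. Form $\Theta$ with $\pi$ the set of all primes. As in
\cite{DL03}, write $H_q^W(\star;Z)=\pi_q(Z_{hW})$.

\begin{theorem}\label{the:les}
In this situation, every $\ell$-local $\bfE$ with transfers has a long exact
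sequence
\begin{multline*}
\dots\to\bigoplus_{(H)\in\Lambda'}H_q^{N\!H/H'}(\star;\Theta\bfE(H'))
\xrightarrow{pa-i}\bigoplus_{(H)\in\Lambda}H_q^{W\!H}(\star;\Theta\bfE(H))\\
\to H_q^{\Or(G,\calf)}(\star;\bfE)\to
\bigoplus_{(H)\in\Lambda'}H_{q-1}^{N\!H/H'}(\star;\Theta\bfE(H'))\to\dots
\end{multline*}
Here $pa$ is the partial assembly map induced by $G/H'\to G/H$, and $i$ is
induced by $N\!H/H'\le W\!H'$.

In particular, let $G$ be any group satisfying the Baum-Connes Conjecture, and
take $\calf=\FCY$ and $\bfE=\Ktop_{(\ell)}$. Then the third term is
$K_q(C^*_r(G))_{(\ell)}$. In the complex case, for $H$ of order $\ell^am$ with
$\ell\nmid m$, the group $\pi_q\Theta\bfE(H)$ is
$\zz_{(\ell)}[\zeta_m]\otimes R(\zz/\ell^a)$ for even $q$ and zero for odd $q$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:reduction} the third term is
$H_q^{\calo^\ell}(\star;\Theta\bfE)$. Each $H/O^\ell H$ is cyclic, so the
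subgroups $L\le_\ell H$ form a chain. Hence, for fixed $L$, the graph with
vertices $H\ge_\ell L$ and an edge from $H'$ to $H$ for each vertex $H\ne L$ is
a tree. These trees form an $\calo^\ell$-space equivalent to $\star$. Its
vertices are $\coprod_\Lambda\mor(?,G/H)/W\!H$ and its edges are
$\coprod_{\Lambda'}\mor(?,G/H')/(N\!H/H')$, where the actions are free. The
skeletal filtration gives the sequence.

On the representation ring $R(H)_{(\ell)}$, the idempotent $\theta_H$ is
multiplication by the character which is $1$ on the elements of order divisible
by $m$ and $0$ elsewhere. This gives the last claim.
\end{proof}

For virtually cyclic subgroups we need Leary's equivariant Kan-Thurston theorem
\cite[Theorem A]{Leary}, in the following form.

\begin{theorem}[Leary]\label{the:leary}
Let $Y$ be a connected cocompact $G$-$CW$-complex. There are an epimorphism
$\phi\colon\widetilde G\to G$ and a cocompact action of $\widetilde G$ on a
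$\mathrm{CAT}(0)$ cube complex $\widetilde T$, with $\ker\phi$ acting freely,
and a $G$-map $T=\widetilde T/\ker\phi\to Y$ which is a homology isomorphism on
all fixed point sets.
\end{theorem}

To obtain this form, replace $Y$ by an equivalent simplicial complex in which
the stabilizer of a simplex fixes it pointwise. Leary's complex $T=T_Y$ is built
functorially, simplex by simplex, so $(T_Y)^H=T_{Y^H}$. The group $\widetilde G$
consists of the elements of $G$ together with a lift to the universal cover. Its
finite subgroups have non-empty convex fixed point sets in $\widetilde T$.

For the rest of this section let $\bfE$ be $\bfK_R$ or $\bfL_R$ as in Theorem
\ref{the:B}(c). Put $\bfE_f(S)=\bfE(S\times\underline EG)$, using a simplicial
model of the classifying space for proper actions, and let $\bfN$ be the cofiber
of $\bfE_f\to\bfE$. Taking the product with a $G$-set acts on the spans of
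Example \ref{exa:K}, so $\bfN$ has transfers. It vanishes on finite subgroups.
Over $\Or(G,\calf)$ the spectrum $\bfE_f$ is the left Kan extension of $\bfE$
from $\calf\cap\FIN$.

\begin{lemma}\label{lem:pure}
For $\calf\subseteq\VC$ and every $X$, the map $H_*(X;\bfE)\to H_*(X;\bfN)$ is
onto.
\end{lemma}

\begin{proof}
We show that $H_*(X;\bfE_f)\to H_*(X;\bfE)$ is injective. This property passes
to filtered colimits, shifts and retracts. So we may assume that $X$ is a
cocompact $G$-$CW$-complex with isotropy in $\calf$. Replacing $G$ by the
stabilizers of the components, we may assume that it is connected. By Theorem
\ref{the:leary} and the induction isomorphism along $\phi$, the map becomes
$$H_*^{\widetilde G}(\widetilde T\times\underline EG;\bfE)\to
H_*^{\widetilde G}(\widetilde T;\bfE).$$
The isotropy groups of $\widetilde T$ are virtually cyclic and inject into $G$.
Hence $\widetilde T\times\underline EG$ is a model for
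$\underline E\widetilde G$, and the relative assembly map from $\FIN$ to $\VC$
for $\widetilde G$ factors through the displayed map. Under our hypothesis on
$R$, that assembly map is injective for all groups by a theorem of Bartels
\cite{Bartels}; see also \cite[Section 2.2]{LR}.
\end{proof}

For $K$-theory the next lemma is a form of Farrell's observation that large
Frobenius operators kill a given element of a Nil group \cite{Farrell}. We treat
$K$- and $L$-theory together by an argument in the spirit of Farrell-Hsiang
\cite{FH}.

\begin{lemma}\label{lem:nil}
$\bfN$ satisfies {\rm(N)}.
\end{lemma}

\begin{proof}
Let $V_0>V_1>\cdots$ be as in (N). Let $V_0$ act properly and cocompactly by
isometries on $\rr$, and let $2d_i$ be the least positive translation length in
$V_i$. Then $d_i\to\infty$. Subdivide $\rr$ into edges of length $d_i$, with
vertices at the reflection points of $V_i$ if there are any. Label the vertices
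alternately $+$ and $-$. The group $V_i$ preserves the two sets $S_i^\pm$ of
vertices and the set $S_i^0$ of midpoints of edges. As a $V_i$-space, $\rr$ is
the homotopy pushout of $S_i^+\leftarrow S_i^0\to S_i^-$. Let $Y_i^\pm$ be the
closed $d_i/2$-neighborhood of $S_i^\pm$, and put
$Y_i^0=Y_i^+\cap Y_i^-=S_i^0$.

Define an additive category $\calb$ as follows. An object is the germ for
$i\to\infty$ of a sequence of $V_i$-maps $B_i\to\rr$, where $B_i$ is a free
$V_i$-set with finitely many orbits. A morphism is the germ of a sequence of
$RV_i$-maps $RB_i\to RB'_i$ whose matrix entries vanish between basis elements
at distance $>c$, for some $c$ independent of $i$. In the $L$-theory case use
conjugate transposition as involution. For $\epsilon\in\{+,-,0\}$ let
$\calb^\epsilon$ be the full subcategory of objects lying within a uniformly
bounded distance of $Y_i^\epsilon$.

Splitting bases according to their distance from $Y_i^-$ makes
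$\calb^-\subseteq\calb$ and $\calb^0\subseteq\calb^+$ Karoubi filtrations. A
point within distance $k$ of both $Y_i^+$ and $Y_i^-$ is within distance $k$ of
$Y_i^0$. So $\calb^+/\calb^0\to\calb/\calb^-$ is an equivalence. Karoubi
filtrations give fiber sequences in non-connective $K$-theory and in
$L^{\langle-\infty\rangle}$-theory \cite{CP}. Therefore $\bfE(\calb)$ is the
homotopy pushout of
$\bfE(\calb^+)\leftarrow\bfE(\calb^0)\to\bfE(\calb^-)$.

Write $\prod'=\colim_k\prod_{i\ge k}$, and let $\cala_i$ be the construction of
Example \ref{exa:K} for $V_i$. Sending a basis element to the nearest point of
$S_i^\epsilon$ defines a functor
$\calb^\epsilon\to\prod'\cala_i(S_i^\epsilon)$. Indeed, since $d_i\to\infty$,
for a given object or morphism this grading is well defined and preserved for
all large $i$. These functors commute with the maps $S_i^0\to S_i^\pm$ and with
the forgetful functor $\calb\to\prod'\cala_i(\star)$. Passing to pushouts, we
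find that $\bfE(\calb)\to\prod'\bfE(V_i)$ factors through $\prod'\bfE_f(V_i)$.

A morphism between based free $RV_0$-modules of finite rank, placed
equivariantly over $\rr$, has a bound $c$. Restriction to $V_i$ does not change
this bound. So the restriction map $\bfE(V_0)\to\prod'\bfE(V_i)$ factors through
$\bfE(\calb)$. Thus each element of $\pi_*\bfE(V_0)$ maps to zero in
$\pi_*\bfN(V_i)$ for large $i$. Finally $\pi_*\bfE(V_0)\to\pi_*\bfN(V_0)$ is
onto by Lemma \ref{lem:pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:B}(c)]
Localize at $\ell$. By Theorem \ref{the:rank} and Lemma \ref{lem:length}(b),
$\bfE_f$ has length $\le s$. By Theorem \ref{the:rank} and Lemma \ref{lem:nil},
so does $\bfN$. Let $x\in H_*(X;\bfE)$. Its image in $H_*(X;\bfN)$ comes from
$H_*(X_s;\bfN)$, and hence from some $y\in H_*(X_s;\bfE)$ by Lemma
\ref{lem:pure}. The difference of $x$ and the image of $y$ comes from
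$H_*(X;\bfE_f)$, and hence from $H_*(X_s;\bfE_f)$. So $\bfE$ has length $\le s$,
and Lemma \ref{lem:length}(a) applies.
\end{proof}

\section{Examples}

\begin{example}
Transfers are needed in both parts of Theorem \ref{the:A}. Let $G$ be cyclic of
order a product of $k\ge2$ distinct primes. Let $\bfE(1)=H\qq$, let $X(G)$ be
the sphere spectrum, and let all other values be zero. Only chains from $1$ to
$G$ contribute, and the open interval $(1,G)$ is a $(k-2)$-sphere. So
$E^\infty_{k,0}=\qq$, although the height is $0$ and all sectional ranks are at
most $1$.
\end{example}

The next lemma reduces Theorem \ref{the:C} to finite groups and arbitrary $X$.

\begin{lemma}\label{lem:realize}
Let $K$ be a finite group, and let $X$ and $\bfE$ be spectra over $\Or(K)$. Fix
finitely many non-zero groups $E^\infty_{p,q}$ and non-zero differentials
$d^r_{p,q}$. There are a group $G$ acting properly and cocompactly on a
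$\mathrm{CAT}(0)$ cube complex and a homomorphism $\phi\colon G\to K$, injective
on finite subgroups, with the following property. Up to a shift of $q$, these
groups and differentials are non-zero for $\star$ over $\Or(G,\FIN)$ with
coefficients $\phi^*\bfE(G/H)=\bfE(K/\phi(H))$.
\end{lemma}

\begin{proof}
The spectral sequence commutes with filtered colimits, shifts and sums in $X$.
So we may assume that $X$ is a connected finite $K$-complex. Take
$G=\widetilde K$ from Theorem \ref{the:leary}, and put $\Pi=\ker\phi$. Let
$\phi_!$ denote left Kan extension of contravariant functors along
$\Or(G,\FIN)\to\Or(K)$. Then $H_*(-;\phi^*\bfE)=H_*(\phi_!-;\bfE)$, and
$$\phi_!Y(\overline H)=\Bigl(\bigvee_{\phi(H)=\overline H}Y(H)\Bigr)_{h\Pi}.$$
A lift of a chain of subgroups of $K$ to finite subgroups of $G$ is the same as
a lift of its largest member. Hence $\phi_!(Y^{[\bullet]})=(\phi_!Y)^{[\bullet]}$,
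and the spectral sequences of $Y$ and $\phi_!Y$ agree. Since
$\widetilde T=\underline EG$, we have $\phi_!\star=\widetilde T/\Pi$, which is
stably equivalent to $X$.
\end{proof}

The functor $S\mapsto S/\Pi$ preserves pullbacks of $G$-sets with finite
isotropy, so $\phi^*$ preserves transfers. It also preserves the height, and it
takes $\bfK_R$, $\bfL_R$ and $\Ktop$ for $K$ to the same theories for $G$. Below
we use that ghosts remain ghosts after pullback along an epimorphism of groups
and after an objectwise smash product with any functor.

\begin{proof}[Proof of Theorem \ref{the:C}(a)]
Let $V=(\zz/\ell)^r$. It suffices to show that $\bfE_{(\ell)}$ has length at
least $r$ over $\Or(V)$. Then $E^\infty_{r,*}\ne0$ for some $X$ by Theorem
\ref{the:A}(a). Lemma \ref{lem:realize} provides $G$, and Theorem \ref{the:A}(a)
forces $s_\ell(\FIN)=r$.

For $I\subseteq\{1,\dots,r\}$ let $V_I$ be the subgroup on which the coordinates
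in $I$ vanish. Let $W_i$ be the mapping cone of $E(V/V_{\{i\}})_+\to S^0$. The
map $W_i\to\Sigma E(V/V_{\{i\}})_+$ is a ghost, because at each subgroup its
source or its target is contractible. The smash product $\partial$ of these maps
is a composite of $r$ ghosts. It lies in a cofiber sequence
$$A\to W_1\wedge\dots\wedge W_r\xrightarrow{\partial}\Sigma^rEV_+
\xrightarrow{\delta}\Sigma A,$$
where $A$ is filtered with quotients $\Sigma^{|I|}E(V/V_I)_+$ for the proper
subsets $I$. With the standard cell structures, the orbits of cells of
$\Sigma A$ are counted by
$$c(t)=\sum_{k<r}\binom rk\frac{t^{k+1}}{(1-t)^k}.$$
Suppose that the length is less than $r$. Then $\delta\wedge Z$ is injective on
$H_*(-;\bfE_{(\ell)})$ for every spectrum $Z$.

Let $\bfE=\bfK_\ff$ and $Z=H\ff_\ell$. For $H\le V$ the ring $\ff H$ is a
product of $|H|$ copies of $\ff$. The spectrum $K(\ff)$ is connective with
cyclic homotopy groups, by Quillen's computation. So the Poincar\'e series
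$P(t)\ne0$ of its mod $\ell$ homology is bounded by that of the Steenrod algebra
divided by $1-t$, and converges for $0<t<1$. Injectivity gives
$$\frac{t^rP(t)}{(1-t)^r}\le\ell^r\,c(t)P(t)\qquad\text{for }0<t<1.$$
This fails for $t$ close to $1$.

Let $\bfE=\bfL_\zz$ and $\ell=2$, and let $Z$ be the sphere spectrum. We
consider the sum of four consecutive $2$-local homology groups. The groups
$L^{\langle-\infty\rangle}_q(\zz H)$ for $H\le V$ are finitely generated and
$4$-periodic. So the homology of the $(N+r)$-skeleton of $\Sigma A$, and each of
its subquotients, is generated by $O(N^{r-1})$ elements. On the other hand
$L(\zz)_{(2)}$ is a sum of Eilenberg-MacLane spectra \cite{TaW}, so it has
$\bigvee_{k\in\zz}\Sigma^{4k+2}H\ff_2$ as a summand. Hence the image of the
homology of the $N$-skeleton of $EV$ in that of $EV$ contains
$\bigoplus_{i\le N}H_i(BV;\ff_2)$, which has dimension $\binom{N+r}r$. By
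cellular approximation $\delta$ embeds this group in a quotient of the homology
of the $(N+r)$-skeleton of $\Sigma A$. This is impossible for large $N$.
\end{proof}

For the height we use the Conner-Floyd Conjecture, proved by Ravenel-Wilson
\cite{RW} and Mitchell \cite{Mitchell}. It concerns the toral class in
$BP_n(B(\zz/\ell)^n)$, the product of $n$ copies of the class of a generating
loop, and says that its annihilator is $I_n=(\ell,v_1,\dots,v_{n-1})$. This
class is stably spherical, so it generates a subcomodule $BP_*/I_n$. By
Landweber exactness $E(n)_*/I_n$ embeds in $E(n)_*(B(\zz/\ell)^n)$. Thus the
toral class is non-zero in $E(n)$-homology.

\begin{proof}[Proof of Theorem \ref{the:C}(b)]
For a finite group let $\bfE$ be the Borel theory $\bfE(H)=F(BH_+,E(n))$. It
comes from a genuine equivariant ring spectrum, so it has transfers and external
products. It has height $\le n$, and $\pi_1\bfE(\zz/\ell)=0$.

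Let $K_1=(\zz/\ell)^2$. Let $Y_1$ be the classifying space for its proper
subgroups, with a disjoint base point. Checking fixed point sets gives a cofiber
sequence
$$\bigvee_DEK_{1+}\to EK_{1+}\vee\bigvee_DE(K_1/D)_+\to Y_1
\xrightarrow{\partial}\bigvee_D\Sigma EK_{1+},$$
where $D$ runs through the subgroups of order $\ell$. The map $\partial$ is a
ghost. Indeed, its target vanishes at non-trivial subgroups, and at the trivial
subgroup $EK_{1+}\to Y_1$ is an equivalence.

Choose $a,b,c\in K_1$ which generate three different subgroups $D$ and satisfy
$a+b+c=0$. Through $K_1=MU_1(BK_1)$ they define classes
$[a],[b],[c]\in E(n)_1(BK_1)$ with sum zero. The image of $[a]$ in
$H_1(E(K_1/\langle a\rangle)_+;\bfE)$ comes from
$\pi_1\bfE(\langle a\rangle)=0$, and likewise for $b$ and $c$. So there is
$y_1\in H_2(Y_1;\bfE)$ such that $\partial y_1$ has the components
$[a],[b],[c]$ at these three subgroups and zero at the others.

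Put $K=K_1^n$, $Y=Y_1^{\wedge n}$ and $y=y_1^{\times n}$. The map
$\partial^{\wedge n}$ is a composite of $n$ ghosts. One component of
$\partial^{\wedge n}y$ is $\pm[a]^{\times n}$, and a retraction
$K\to\langle a\rangle^n$ sends this to the toral class up to sign. By Lemma
\ref{lem:ghost}, $y$ does not come from the $(n-1)$-st stage of the filtration
of $Y$. From now on subscripts denote stages of the filtration.

We have $Y=(E_\calu K)_+$ for a family $\calu$. Put
$\bfE'(S)=\bfE(S\times E_\calu K)$. This spectrum has transfers and height
$\le n$, and it agrees with $\bfE$ on $\calu$. We use the coefficients $\bfE'$
and omit them from the notation. Since $\bfE'$ has length $\le n$, the class $y$
shows that $E^\infty_{n,*}\ne0$ for $Y$. The map $Y\to S^0$ is a homology
isomorphism, so its cofiber $X$ has $E^{n+2}=E^\infty=0$.

Suppose that $d^{n+1}=0$ for $X$. Then $E^{n+1}_{0,*}=0$, which means that
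$H_*(X_0)\to H_*(X_n)$ is zero. Since $S^0$ is represented by $K/K$, the image
of $y$ in $H_*(S^0)$ comes from some $z\in H_*((S^0)_0)$. The image of $z$ in
$H_*((S^0)_n)$ therefore lifts to a class $w\in H_*(Y_n)$, and $w$ maps to $y$.
Each $Y(H)\to S^0$ is an equivalence or has zero source, so $Y\to S^0$ is
injective on $E^1$-terms. As $n\ge1$, it follows that $w$ maps to zero in
$H_*(Y_n/Y_{n-1})$. So $y$ comes from $H_*(Y_{n-1})$, a contradiction. Now apply
Lemma \ref{lem:realize} to $Y\vee X$ and $\bfE'$.

For $n=1$ the same argument applies to complex $\bfE=\Ktop_{(\ell)}$, because
$K_1(C^*_r(\zz/\ell))=0$ and $[a]\ne0$ in $K_1(BK_1)$. In this case
$\calu=\FCY$, so $\bfE'\simeq\bfE$ by \cite[Theorem 0.5]{BL}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bartels} A.~Bartels, On the domain of the assembly map in algebraic
$K$-theory, Algebr. Geom. Topol. 3 (2003).

\bibitem{BL} A.~Bartels and W.~L\"uck, Induction theorems and isomorphism
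conjectures for $K$- and $L$-theory, Forum Math. 19 (2007), arXiv:math/0404486.

\bibitem{Barwick} C.~Barwick, Spectral Mackey functors and equivariant algebraic
$K$-theory (I), Adv. Math. 304 (2017).

\bibitem{CP} G.~Carlsson and E.~K.~Pedersen, Controlled algebra and the Novikov
conjectures for $K$- and $L$-theory, Topology 34 (1995).

\bibitem{Christensen} J.~D.~Christensen, Ideals in triangulated categories:
phantoms, ghosts and skeleta, Adv. Math. 136 (1998).

\bibitem{DL98} J.~F.~Davis and W.~L\"uck, Spaces over a category and assembly
maps in isomorphism conjectures in $K$- and $L$-theory, $K$-Theory 15 (1998).

\bibitem{DL03} J.~F.~Davis and W.~L\"uck, The $p$-chain spectral sequence,
$K$-Theory 30 (2003). Numbering as in arXiv:math/0212074.

\bibitem{DHLPS} D.~Degrijse, M.~Hausmann, W.~L\"uck, I.~Patchkoria and
S.~Schwede, Proper equivariant stable homotopy theory, Mem. Amer. Math. Soc. 288
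(2023), arXiv:1908.00779.

\bibitem{Dress} A.~Dress, A characterisation of solvable groups, Math. Z. 110
(1969); Contributions to the theory of induced representations, in: Lecture
Notes in Math. 342, Springer, 1973.

\bibitem{Farrell} F.~T.~Farrell, The nonfiniteness of Nil, Proc. Amer. Math.
Soc. 65 (1977).

\bibitem{FH} F.~T.~Farrell and W.~C.~Hsiang, The topological-Euclidean space
form problem, Invent. Math. 45 (1978).

\bibitem{Glasman} S.~Glasman, Stratified categories, geometric fixed points and
a generalized Arone-Ching theorem, arXiv:1507.01976.

\bibitem{Grodal} J.~Grodal, Higher limits via subgroup complexes, Ann. of Math.
155 (2002).

\bibitem{HP} G.~Heuts and I.~Patchkoria, Chromatic Euler characteristics and
duality for infinite groups, arXiv:2606.28107.

\bibitem{KT} C.~Kratzer and J.~Th\'evenaz, Type d'homotopie des treillis et
treillis des sous-groupes d'un groupe fini, Comment. Math. Helv. 60 (1985).

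\bibitem{Kuhn} N.~Kuhn, Tate cohomology and periodic localization of polynomial
functors, Invent. Math. 157 (2004).

\bibitem{Leary} I.~J.~Leary, A metric Kan-Thurston theorem, J. Topol. 6 (2013),
arXiv:1009.1540.

\bibitem{L1} W.~L\"uck, Chern characters for proper equivariant homology
theories and applications to $K$- and $L$-theory, J. Reine Angew. Math. 543
(2002).

\bibitem{L2} W.~L\"uck, The relation between the Baum-Connes Conjecture and the
Trace Conjecture, Invent. Math. 149 (2002).

\bibitem{LR} W.~L\"uck and H.~Reich, The Baum-Connes and the Farrell-Jones
Conjectures in $K$- and $L$-theory, in: Handbook of $K$-theory, Springer, 2005.
Numbering as in arXiv:math/0402405.

\bibitem{HA} J.~Lurie, Higher Algebra, 2017.

\bibitem{MM} M.~Matthey and G.~Mislin, Equivariant $K$-homology and restriction
to finite cyclic subgroups, $K$-Theory 32 (2004).

\bibitem{Miller} H.~Miller, Finite localizations, Bol. Soc. Mat. Mexicana 37
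(1992).

\bibitem{Mitchell} S.~A.~Mitchell, A proof of the Conner-Floyd conjecture, Amer.
J. Math. 106 (1984).

\bibitem{RW} D.~C.~Ravenel and W.~S.~Wilson, The Morava $K$-theories of
Eilenberg-MacLane spaces and the Conner-Floyd conjecture, Amer. J. Math. 102
(1980).

\bibitem{TaW} L.~Taylor and B.~Williams, Surgery spaces: formulae and structure,
in: Lecture Notes in Math. 741, Springer, 1979.

\bibitem{TW} J.~Th\'evenaz and P.~Webb, The structure of Mackey functors, Trans.
Amer. Math. Soc. 347 (1995).

\bibitem{Webb} P.~Webb, A split exact sequence of Mackey functors, Comment.
Math. Helv. 66 (1991).

\end{thebibliography}

\end{document}
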